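\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\nb}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Forward self-similar solutions to the Ericksen-Leslie equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three dimensional Navier-Stokes equations have forward self-similar solutions for scaling invariant data of any size. The Ericksen-Leslie equations of nematic liquid crystals have the same scaling, but the elastic energy of approximate solutions can concentrate on curves. In this paper we (1) construct self-similar weak solutions for arbitrarily large data, with director of any degree and any strictly dissipative Leslie stress, whose profiles are smooth off a compact set of finite length, (2) obtain smooth solutions of the simplified system when the initial director lies in an open hemisphere, (3) give spatial decay rates for the simplified system outside a paraboloid, and (4) construct large self-similar solutions of the three dimensional Landau-Lifshitz-Gilbert equation. Across the singular set, the elastic force is understood as a body force.
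\end{abstract}

\tableofcontents

\section{Introduction}

We study the existence of forward self-similar solutions to the Ericksen-Leslie equations \cite{Er,Le} on $\R^3\times(0,\infty)$, with the one-constant elastic energy. The unknowns are a velocity $u$, a pressure $p$ and a director $d$ with values in the unit sphere $\Sp$. They satisfy
\begin{equation}\label{eq:EL}
\begin{aligned}
&\pd_t u+u\cdot\nb u+\nb p=\div\big(\sigma(d)[\nb u,h]\big)-(\nb d)^Th,\qquad \div u=0,\\
&\pd_t d+u\cdot\nb d=\Gamma(d)h+\cR(d)\nb u,\qquad h=\Delta d+|\nb d|^2d,
\end{aligned}
\end{equation}
and $(u,d)=(u_0,d_0)$ at $t=0$. The elastic force has components $h\cdot\pd_id$. For smooth $d$ it is the divergence of the Ericksen stress
\[
T(d)_{ij}=\pd_id\cdot\pd_jd-\tfrac12|\nb d|^2\delta_{ij}.
\]
For $n\in\Sp$, a trace free matrix $G$ and $h\perp n$, the viscous stress $\sigma(n)[G,h]\in\R^{3\times3}$ and the vector $\cR(n)G\perp n$ are linear in $(G,h)$ and smooth in $n$. Also $\Gamma(n)h=\gamma h+\beta n\times h$, with constants $\gamma>0$ and $\beta\in\R$. Our only structural assumption is strict dissipation:
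\begin{equation}\label{eq:diss}
\sigma(n)[G,h]:G+h\cdot\cR(n)G+\gamma|h|^2\ge c_0\big(|G^s|^2+|h|^2\big),
\end{equation}
where $c_0>0$ and $G^s$ is the symmetric part of $G$. Section \ref{sec:leslie} explains how this covers the general Leslie stress. The choice $\sigma=2G^s$, $\cR=0$, $\gamma=1$, $\beta=0$ is the \emph{simplified system} of Lin \cite{Lin}.

If $(u,d)$ solves \eqref{eq:EL}, then so does
\[
u^\lambda(x,t)=\lambda u(\lambda x,\lambda^2t),\qquad d^\lambda(x,t)=d(\lambda x,\lambda^2t).
\]
We call a solution self-similar (SS) if it is unchanged by this scaling for every $\lambda>0$. Equivalently,
\begin{equation}\label{eq:ansatz}
u(x,t)=t^{-1/2}U(x/\sqrt t),\qquad d(x,t)=D(x/\sqrt t)
\end{equation}
for a \emph{profile} $(U,D)$. The data $u_0$ and $d_0$ are then homogeneous of degrees $-1$ and $0$. Thus SS solutions describe the evolution of a point defect.

We first recall what is known for related equations. Jia and \v Sver\'ak \cite{JS} constructed SS solutions of the Navier-Stokes equations for large data. Other constructions are due to Tsai \cite{Ts}, Korobkov and Tsai \cite{KT}, and Bradshaw and Tsai \cite{BT}. The theory has been extended to viscoelastic flows with damping \cite{LaLW} and, recently, to the plane \cite{AGKR,GLX} and to high dimensions \cite{LZZ}. For the harmonic map heat flow, Deruelle and Lamm \cite{DL} obtained partially regular SS solutions from Lipschitz data homotopic to a constant. For the Landau-Lifshitz-Gilbert equation, Guti\'errez and de Laire treated dimension one \cite{GL1} and, in every dimension, data which are small in $\operatorname{BMO}$ \cite{GL2}.

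For \eqref{eq:EL} itself, Wang's well-posedness theorem \cite{Wa} gives small SS solutions of the simplified system. For large finite energy data, global weak solutions are known in two dimensions \cite{LLW,HLW} and for the Ginzburg-Landau relaxation of the constraint $|d|=1$ \cite{LL}. In three dimensions, Lin and Wang \cite{LW} removed the relaxation for the simplified system when $d_0$ lies in a hemisphere, which prevents concentration. Without that hypothesis one has the measure-valued solutions of Lasarzik \cite{La}. To our knowledge, the existence of SS solutions for general large data has been open, even for the simplified system and directors in a hemisphere.

\bigskip
We now state our results. We call $(u_0,d_0)$ \emph{SS data} if $u_0\in C^1(\R^3\setminus\{0\})$ is divergence free and $(-1)$-homogeneous, and $d_0\in C^2(\R^3\setminus\{0\};\Sp)$ is $0$-homogeneous. Weak solutions are defined in Section \ref{sec:weak}, and $H=\Delta D+|\nb D|^2D$ is the profile of $h$.

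\begin{theorem}[Existence for large data]\label{thm:main}
Assume \eqref{eq:diss}. For any SS data, \eqref{eq:EL} has an SS weak solution with the following properties:
\begin{enumerate}
\item For all $t>0$,
\[
\|u(t)-u_0\|_{L^2}+\|\nb(d(t)-d_0)\|_{L^2}+t^{-\frac12}\|d(t)-d_0\|_{L^2}+t^{\frac12}\|(\nb u,h)(t)\|_{L^2}\lesssim t^{\frac14}.
\]
\item The profile is smooth outside a compact set $\Sigma$ with $\cH^1(\Sigma)<\infty$. In particular, for some $R_0\geq 1$, the solution is smooth where $|x|\ge R_0\sqrt t$.
\item Momentum is conserved across $\Sigma$: there is a finite matrix valued measure $M$ supported in $\Sigma$ such that $(\nb D)^TH=\div(T(D)+M)$ in $\R^3$.
\end{enumerate}
\end{theorem}

No condition is placed on the size of the data or on the range or degree of $d_0$. When the degree is not zero, $\Sigma$ cannot be empty; see Section \ref{sec:opt}.

The theorem has one limitation. The equations hold as written in \eqref{eq:EL}, with the locally integrable force $(\nb d)^Th$ and no defect term. We do \emph{not} prove that $M=0$. So, across $\Sigma$, we do not know that this force can be replaced by $\div T(d)$, which is the formulation used in \cite{LW}. The difficulty is that weak limits of stationary harmonic maps need not be stationary \cite{DLL}. The issue disappears in the next result.

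\begin{theorem}[Smooth solutions]\label{thm:smooth}
Consider the simplified system with SS data such that $d_0$ takes values in an open hemisphere. Then the solution in Theorem \ref{thm:main} can be chosen with $\Sigma=\emptyset$. It is therefore a classical solution on $\R^3\times(0,\infty)$.
\end{theorem}

The idea behind Theorem \ref{thm:main} is as follows. We solve a Ginzburg-Landau version of the profile equations on large balls. In similarity variables the energy identity contains a Pohozaev term, whose boundary contribution cancels the infinite energy of $d_0$. The velocity is handled by subtracting a small background field, as in \cite{BT}. This yields uniform bounds, but the force is a product of two weakly convergent sequences, and its limit may contain a measure carried by a set of finite length. We do not try to prevent this concentration. Instead we use the fact that a force on a curve would create a logarithmically singular velocity, which has infinite dissipation. The momentum equation therefore forces the extra measure to vanish. The scalar analogue of this fact is that measures in $L^1+H^{-1}$ do not charge sets of zero capacity \cite{BGO}. A different cancellation is used in two dimensions in \cite{Ko}.

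Whatever happens on $\Sigma$, the far field obeys the bounds known for the Navier-Stokes equations \cite{JS,Ts,BP}.

\begin{theorem}[Spatial decay]\label{thm:decay}
For the simplified system, the solutions constructed in Theorems \ref{thm:main} and \ref{thm:smooth} satisfy, for $|x|\ge R_0\sqrt t$,
\[
|u|+|\nb d|\lesssim\frac1{|x|},\qquad
|u-e^{t\Delta}u_0|+|\nb(d-e^{t\Delta}d_0)|+\frac{|d-e^{t\Delta}d_0|}{\sqrt t}\lesssim\frac{\sqrt t}{|x|^2}.
\]
\end{theorem}

Finally, the construction also works when there is no fluid.

\begin{theorem}[The Landau-Lifshitz-Gilbert equation]\label{thm:llg}
Let $\gamma>0$ and $\beta\in\R$, and let $d_0\in C^2(\R^3\setminus\{0\};\Sp)$ be $0$-homogeneous. Then
\[
\pd_td=\gamma(\Delta d+|\nb d|^2d)+\beta\, d\times\Delta d
\]
has an SS distributional solution with $|D|=1$, $D-d_0\in H^1(\R^3)$ and $H\in L^2(\R^3)$. Its profile is smooth outside a compact set of finite $\cH^1$ measure.
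\end{theorem}

\section{Preliminaries}

\subsection{Function spaces and weak solutions}\label{sec:weak}

We write $(\nb u)_{ij}=\pd_ju_i$ and $(\div S)_i=\pd_jS_{ij}$. A norm without a subscript is an $L^2$ norm, and $\|f\|_{L^p_\uloc}=\sup_y\|f\|_{L^p(B_1(y))}$. For a ball $B$, the space $H^{-1}(B)$ is the dual of $H^1_0(B)$ with the norm $\|\nb v\|$. Smooth, compactly supported, divergence free fields form the space $C^\infty_{c,\sigma}$, and $\cH^1$ is the one dimensional Hausdorff measure. Given $U$, we always set
\[
V=U-\tfrac12y,\qquad\text{so that}\qquad\div V=-\tfrac32 .
\]

\begin{definition}[SS weak solutions]\label{def:weak}
The pair \eqref{eq:ansatz} is an SS weak solution with data $(u_0,d_0)$ if:
\begin{enumerate}
\item $U-u_0\in L^2$, $\nb U\in L^2$, $\div U=0$, $D-d_0\in H^1$ and $|D|=1$,
\item the distribution $H=\Delta D+|\nb D|^2D$ belongs to $L^2$ and, almost everywhere,
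\begin{equation}\label{eq:D}
V\cdot\nb D=\Gamma(D)H+\cR(D)\nb U,
\end{equation}
\item $\cF(\phi)=0$ for all $\phi\in C^\infty_{c,\sigma}(\R^3)$, where
\begin{equation}\label{eq:U}
\cF(\phi)=\int\sigma(D)[\nb U,H]:\nb\phi+\big(V\cdot\nb U-\tfrac12U+(\nb D)^TH\big)\cdot\phi\,dy.
\end{equation}
\end{enumerate}
\end{definition}

By a change of variables, such a pair solves \eqref{eq:EL} in distributions for some pressure and satisfies item 1 of Theorem \ref{thm:main}.

\subsection{The Leslie stress}\label{sec:leslie}

Let $A=G^s$, $\Omega=G-A$ and $(An)^\perp=An-(n\cdot An)n$. Leslie's constitutive laws are
\[
\sigma=\alpha_1(n\cdot An)n\otimes n+\alpha_2N\otimes n+\alpha_3n\otimes N+\alpha_4A+\alpha_5An\otimes n+\alpha_6n\otimes An
\]
and $h=\gamma_1N+\gamma_2(An)^\perp$. Here $N+\Omega n$ is the material derivative of the director, $\gamma_1=\alpha_3-\alpha_2>0$ and $\gamma_2=\alpha_6-\alpha_5$. Eliminating $N$ gives \eqref{eq:EL} with $\gamma=1/\gamma_1$, $\beta=0$ and $\cR G=\Omega n-\frac{\gamma_2}{\gamma_1}(An)^\perp$. The left side of \eqref{eq:diss} becomes Leslie's dissipation
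\[
\alpha_1(n\cdot An)^2+\alpha_4|A|^2+(\alpha_5+\alpha_6)|An|^2+(\alpha_2+\alpha_3+\gamma_2)N\cdot An+\gamma_1|N|^2,
\]
and \eqref{eq:diss} says exactly that this form is positive definite. Parodi's relation is not needed.

We will need the constitutive maps off the sphere. Fix a smooth $\theta:[0,\infty)\to[0,1]$ which vanishes near $0$ and has $\theta(1)=1$. For $\xi,h\in\R^3$ and $n=\xi/|\xi|$, put $\Gamma(\xi)h=\gamma h+\beta\xi\times h$, $\cR(\xi)=\theta(|\xi|)\cR(n)$ and
\[
\sigma(\xi)[G,h]=\theta(|\xi|)\,\sigma(n)[G,h-(h\cdot n)n]+(1-\theta(|\xi|))\,G^s.
\]
The left side of \eqref{eq:diss} is then a convex combination of two coercive forms. So, after replacing $c_0$ by $\min\{c_0,\gamma,1\}$, \eqref{eq:diss} holds for all $\xi,h\in\R^3$. Moreover
\begin{equation}\label{eq:tangent}
\xi\cdot\cR(\xi)G=0,\qquad\xi\cdot\Gamma(\xi)h=\gamma\,\xi\cdot h,\qquad|\Gamma(\xi)^{-1}h|\le|h|/\gamma.
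\end{equation}

\subsection{Linear estimates}

We use the interior regularity theory for Stokes systems with variable coefficients \cite{GM,DK}.

\begin{lemma}\label{lem:stokes}
Let $\mathbb A$ be continuous with $\mathbb A(y)G:G\ge c|G|^2$ for some $c>0$ and all matrices $G$. Let $U\in H^1_\loc$ be a divergence free weak solution of $-\div(\mathbb A\nb U)+\nb P=\div Q+f$ in an open set. If $Q,f\in L^q_\loc$ with $2\le q<\infty$, then $\nb U\in L^q_\loc$. If $\mathbb A,Q,f\in C^{j,\alpha}_\loc$ with $0<\alpha<1$, then $\nb U\in C^{j,\alpha}_\loc$.
\end{lemma}

We also need a local form of the div-curl estimate in \cite{CLMS}.

\begin{lemma}\label{lem:divcurl}
Let $B$ be a ball and let $g\in H^1(2B)$ satisfy $|g|\le1$ and $\int_{B_\rho(z)}|\nb g|^2\le2\delta^2\rho$ whenever $B_\rho(z)\subset2B$. For $v\in H^1_0(B)$ and $J\in L^2(B;\R^3)$,
\[
\Big|\int_Bg\,\nb v\cdot J\Big|\le C\|\nb v\|\big(\delta\|J\|+\|\div J\|_{H^{-1}(B)}\big),
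\]
where $C$ is universal.
\end{lemma}

\begin{proof}
Write $J=\nb\pi+J_0$ with $\pi\in H^1_0(B)$ and $\div J_0=0$. Since $\|\nb\pi\|=\|\div J\|_{H^{-1}(B)}$, the first part gives the second term. In $B$ we have $J_0=\curl a$ for a field $a$ on $\R^3$ with $\|\nb a\|\le C\|J\|$. Extend $v$ by zero. By \cite{CLMS}, the Hardy space norm of $\nb v\cdot\curl a$ is at most $C\|\nb v\|\|J\|$. By Poincar\'e's inequality the mean oscillation of $g$ on balls in $2B$ is at most $C\delta$, so $g|_B$ has a bounded extension with $\operatorname{BMO}$ norm at most $C\delta$ \cite{Jo}. We conclude by Hardy-$\operatorname{BMO}$ duality.
\end{proof}

\section{Analysis of the Ginzburg-Landau equation}

In this section we study $H^2_\loc$ solutions of
\begin{equation}\label{eq:GL}
\Delta D+\e^{-2}(1-|D|^2)D=H,\qquad|D|\le1,
\end{equation}
when $H$ is only controlled in $L^2$. Put
\[
F=\frac{(1-|D|^2)^2}{4\e^2},\qquad e=\frac12|\nb D|^2+F,\qquad T^\e=T(D)-FI.
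\]
Then $\div T^\e=(\nb D)^TH$ and $\tr T^\e=-e-2F$. Multiplying by $y$ gives the Pohozaev identity
\begin{equation}\label{eq:poh}
\int_{B_r}H\cdot(y\cdot\nb D)=r\int_{\pd B_r}\big(|\pd_rD|^2-e\big)+\int_{B_r}(e+2F).
\end{equation}
The first three lemmas are versions of known results of Chen and Struwe \cite{CS}, Lin and Wang \cite{LW} and Evans \cite{Ev}. We include proofs in the form we need.

\begin{lemma}[Almost monotonicity]\label{lem:mono}
If \eqref{eq:GL} holds in $B_r(z)$ and $0<\rho\le r$, then
\[
\Big(\frac1\rho\int_{B_\rho(z)}e\Big)^{1/2}\le\Big(\frac1r\int_{B_r(z)}e\Big)^{1/2}+\sqrt{2r}\,\|H\|.
\]
\end{lemma}

\begin{proof}
Let $E(\rho)=\int_{B_\rho(z)}e$. By \eqref{eq:poh}, $\rho E'-E\ge-\rho\|H\|\sqrt{2E}$. Hence $\frac d{d\rho}(E/\rho+\eta)^{1/2}\ge-(2\rho)^{-1/2}\|H\|$ for every $\eta>0$. Integrate and let $\eta\to0$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
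The following holds if $\delta>0$ is below a universal constant. Let $(D_k,H_k)$ solve \eqref{eq:GL} in $B_{2r}$ with $\e_k\to0$. Assume that $D_k\to D$ weakly in $H^1$ and almost everywhere, that $H_k\rightharpoonup H$ in $L^2$, and that
\begin{equation}\label{eq:morrey}
\int_{B_\rho(z)}e_k\le\delta^2\rho\qquad\text{whenever }B_\rho(z)\subset B_{2r}.
\end{equation}
Then $|\nb(D_k-D)|^2+F_k\to0$ in $L^1_\loc(B_r)$.
\end{lemma}

\begin{proof}
Let $s_k=1-|D_k|^2$ and $w_k=D_k-D$. Both tend to zero boundedly almost everywhere, and $|D|=1$.

We first show that $s_k\le C\delta^{1/4}$ in $B_r$ for large $k$. For $z\in B_r$, the map $D_k(z+\e_k\cdot)$ is bounded and has Laplacian bounded in $L^2(B_2)$. So it is bounded in $H^2(B_1)\subset C^{1/2}(B_1)$ by a universal constant. If $a=s_k(z)$, then $s_k(z+\e_k\cdot)\ge a/2$ on a ball of radius $ca^2$. By \eqref{eq:morrey}, $\int_{B_1}s_k(z+\e_k\cdot)^2\le4\delta^2$. Thus $a^8\le C\delta^2$, as claimed. In particular we may assume $|D_k|^2\ge\frac12$ in $B_r$.

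Fix $\zeta\in C_c^\infty(B_r)$ and let $L=\limsup\|\zeta\nb w_k\|$. Set
\[
K_k=D_k\times\nb D_k-D\times\nb D=D_k\times\nb w_k+w_k\times\nb D.
\]
The last term tends to zero in $L^2$. We have $K_k\rightharpoonup0$ in $L^2$. Also $\div K_k=D_k\times H_k-D\times H\rightharpoonup0$ in $L^2$. Hence $\div(\zeta K_k)\to0$ in $H^{-1}(B_r)$. Applying Lemma \ref{lem:divcurl} to each component,
\[
\|\zeta K_k\|^2=\int\zeta K_k:\big(D_k\times\nb(\zeta w_k)\big)+o(1)\le C\delta\|\zeta\nb w_k\|\|\zeta K_k\|+o(1).
\]
Therefore $\limsup\|\zeta D_k\times\nb w_k\|\le C\delta L$.

For the normal component, \eqref{eq:GL} gives
\[
-\tfrac12\Delta s_k+\e_k^{-2}|D_k|^2s_k=|\nb D_k|^2+D_k\cdot H_k.
\]
Test this with $\zeta^2s_k$. Since $\int s_k|\nb D|^2\to0$, we obtain
\begin{equation}\label{eq:normal}
\limsup\int\zeta^2\big(|\nb s_k|^2+F_k\big)\le C\delta^{1/4}L^2.
\end{equation}
Now $D_k\cdot\pd_iw_k=-\frac12\pd_is_k-w_k\cdot\pd_iD$ and $|D_k|^2|\pd_iw_k|^2=|D_k\times\pd_iw_k|^2+|D_k\cdot\pd_iw_k|^2$. It follows that $L^2\le C(\delta^2+\delta^{1/4})L^2$. So $L=0$ for small $\delta$, and \eqref{eq:normal} finishes the proof.
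\end{proof}

\begin{lemma}[Higher integrability]\label{lem:L6}
The following holds if $\delta>0$ is below a universal constant. Let $D\in H^1(B_{2r};\Sp)$ satisfy $\Delta D+|\nb D|^2D=H\in L^2$, and assume $\int_{B_\rho(z)}|\nb D|^2\le2\delta^2\rho$ whenever $B_\rho(z)\subset B_{2r}$. Then $\|\nb D\|_{L^6(B_{r/2})}\le C(r,\|H\|)$.
\end{lemma}

\begin{proof}
Let $J_i=D\times\pd_iD$, so that $\pd_iJ_i=D\times H$ and $\pd_iD=J_i\times D$. Fix $z\in B_r$ and $\rho\le r/2$, and put $\Psi(\rho)=\|\nb D\|_{L^2(B_\rho(z))}$. Choose $v\in H^1_0(B_\rho(z))$ with $D-v$ harmonic. By Lemma \ref{lem:divcurl},
\[
\|\nb v\|^2=\int(J_i\times D)\cdot\pd_iv\le C\|\nb v\|\big(\delta\Psi(\rho)+\rho\|H\|\big).
\]
Since $|\nb(D-v)|^2$ is subharmonic,
\[
\Psi(\rho/4)\le(\tfrac18+C\delta)\Psi(\rho)+C\rho\|H\|.
\]
If $C\delta\le\frac1{16}$, iteration gives $\Psi(\rho)\le C(r,\|H\|)\rho$.

Let $f=|\nb D|^2\mathbf 1_{B_r}$ and let $f^*$ be its maximal function. Summing over dyadic annuli, for $z\in B_r$,
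\[
\int\frac{f(y)}{|y-z|^2}\,dy\lesssim\sum_{2^{-j}\le4r}\min\{1,2^{-j}f^*(z)\}\lesssim\log(2+f^*(z)).
\]
This is in $L^6(B_r)$ because $f^*$ is in weak $L^1$. Also $|y|^{-2}*(|H|\mathbf 1_{B_r})\in L^6$. In $B_r$, the map $D$ is the Newtonian potential of $(H-|\nb D|^2D)\mathbf 1_{B_r}$ plus a harmonic map with controlled $L^2$ norm. The estimate follows.
\end{proof}

From now on $\delta$ is fixed so that Lemmas \ref{lem:compact} and \ref{lem:L6} apply. The last lemma of this section will remove the concentrated part of the force.

\begin{lemma}[No forces on sets of finite length]\label{lem:line}
Let $\nu$ be a finite nonnegative measure supported in a compact set $\Sigma\subset\R^3$ with $\cH^1(\Sigma)<\infty$. Assume $\nu(B_r(y))\le Cr$ for all balls. Let $b\in L^1(\nu;\R^3)$, $S\in L^2_\loc$ and $f\in L^1_\loc$ satisfy
\begin{equation}\label{eq:line}
\int(S:\nb\phi+f\cdot\phi)\,dy+\int b\cdot\phi\,d\nu=0\qquad\text{for all }\phi\in C^\infty_{c,\sigma}(\R^3).
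\end{equation}
Then $b=0$ $\nu$-almost everywhere.
\end{lemma}

\begin{proof}
At $\nu$-almost every $z$ we have, as $r\to0$,
\[
\int_{B_r(z)}|b-b(z)|\,d\nu+\int_{B_r(z)}(|S|^2+|f|)\,dy=o\big(\nu(B_r(z))\big)=o(r),
\qquad\limsup\frac{\nu(B_r(z))}r>0.
\]
The first statement is Besicovitch's differentiation theorem, since $\nu$ is singular with respect to Lebesgue measure. The second holds because a set $E\subset\Sigma$ on which the upper density is at most $\eta$ has $\nu(E)\le C\eta\cH^1(E)$; see \cite[Theorems 2.22 and 2.56]{AFP}.

Fix such a point $z$ and radii $r_j\to0$ with $\nu(B_{r_j}(z))\ge cr_j$. Along a subsequence, the measures $E\mapsto r_j^{-1}\nu(z+r_jE)$ converge to some $\nu_\infty\neq0$ with
\begin{equation}\label{eq:growth}
\nu_\infty(B_L)\le CL\qquad\text{for all }L>0.
\end{equation}
Take $\phi\in C^\infty_{c,\sigma}(B_L)$, insert $\phi((\cdot-z)/r_j)$ in \eqref{eq:line} and divide by $r_j$. The first integral is bounded by
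\[
C_\phi\big(r_j^{-1/2}\|S\|_{L^2(B_{Lr_j}(z))}+r_j^{-1}\|f\|_{L^1(B_{Lr_j}(z))}\big)\to0.
\]
Hence $\int b(z)\cdot\phi\,d\nu_\infty=0$. Taking $\phi$ to be a curl gives $b(z)\times\nb\nu_\infty=0$ in distributions. If $b(z)\ne0$, then $\nu_\infty$ is invariant under all translations orthogonal to $b(z)$. This implies $\nu_\infty(B_L)\gtrsim L^2$ for large $L$, which contradicts \eqref{eq:growth}.
\end{proof}

\section{Construction and decay of SS flows}

\subsection{Approximate profiles}

We start with a small background velocity, following \cite{BT}. By homogeneity, $u_0=\curl(u_0\times y)$. Let $\chi$ be smooth, with $\chi=0$ on $B_1$ and $\chi=1$ outside $B_2$. For $R_1\geq1$ put
\[
\bar U=\curl\big(\chi(y/R_1)\,u_0\times y\big)=\chi(y/R_1)u_0+\nb[\chi(y/R_1)]\times(u_0\times y).
\]
This field is $C^1$ and divergence free, vanishes on $B_{R_1}$, and equals $u_0$ outside $B_{2R_1}$. It satisfies $|y||\bar U|+|y|^2|\nb\bar U|\le C$ uniformly in $R_1$. We fix $R_1$ so that
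\begin{equation}\label{eq:small}
\|\bar U\|_{L^\infty}^2\le c_0/4,\qquad\|\nb\bar U\|_{L^\infty}\le1/8.
\end{equation}
Since $u_0+y\cdot\nb u_0=0$, each of
\[
\bar U-u_0,\qquad\nb\bar U,\qquad\bar U\cdot\nb d_0,\qquad f_0:=\bar U\cdot\nb\bar U-\tfrac12(\bar U+y\cdot\nb\bar U)
\]
belongs to $L^2(\R^3)$.

Choose a sequence in $C^\infty_{c,\sigma}(\R^3)$ such that every element of this space is a $C^1$ limit of terms supported in a common ball. Let $X_k$ be the span of those among the first $k$ terms which are supported in $B_k$. The $k$-th approximate problem is to find $Z\in X_k$ and $D\in W^{2,4}(B_k)$ such that, with $U=\bar U+Z$ and $\e=1/k$,
\begin{equation}\label{eq:approx}
\text{\eqref{eq:GL} and \eqref{eq:D} hold in }B_k,\qquad D=d_0\text{ on }\pd B_k,
\end{equation}
and $\cF(\phi)=0$ for all $\phi\in X_k$. Here $H$ is given by \eqref{eq:GL}. We write $W=D-d_0\in H^1_0(B_k)$.

\begin{lemma}[A priori bound]\label{lem:apriori}
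If \eqref{eq:approx} holds and $\cF(Z)\le0$, then
\[
\|Z\|_{H^1(B_k)}+\|W\|_{H^1(B_k)}+\|H\|_{L^2(B_k)}+\|F\|_{L^1(B_k)}\le\Lambda,
\]
where $\Lambda$ does not depend on $k$.
\end{lemma}

\begin{proof}
All integrals are over $B_k$. Let $Y=\|Z\|_{H^1}+\|\nb W\|+\|H\|$.

Since $y\cdot\nb d_0=0$, we have $V\cdot\nb D=V\cdot\nb W+U\cdot\nb d_0$. Testing \eqref{eq:D} with $W$ gives
\[
\tfrac34\|W\|^2=\int W\cdot\big(\Gamma(D)H+\cR(D)\nb U-U\cdot\nb d_0\big).
\]
By Hardy's inequality, $\|Z\cdot\nb d_0\|\le C\|\nb Z\|$. Hence
\begin{equation}\label{eq:W}
\|W\|\le C(1+Y).
\end{equation}

On $\pd B_k$ we have $F=0$, and the tangential gradient of $D$ is $\nb d_0$. By homogeneity, $k\int_{\pd B_k}|\nb d_0|^2=\int_{B_k}|\nb d_0|^2$. So \eqref{eq:poh} implies
\[
\int H\cdot(y\cdot\nb D)\ge\int\Big(\frac12|\nb D|^2-\frac12|\nb d_0|^2+3F\Big)=\int\Big(\frac12|\nb W|^2+3F-W\cdot\Delta d_0\Big).
\]
Here $|W|\le2$ and $|\Delta d_0|\le C|y|^{-2}\in L^1+L^2$. By \eqref{eq:W}, the last term contributes at most $C(1+Y)$. Testing \eqref{eq:D} with $H$ now yields
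\begin{equation}\label{eq:E1}
\int H\cdot(U\cdot\nb D)\ge\int\big(\gamma|H|^2+H\cdot\cR(D)\nb U\big)+\frac14\|\nb W\|^2+\frac32\int F-C(1+Y).
\end{equation}

The three parts of $\cF(Z)$ satisfy
\begin{align*}
\int\sigma(D)[\nb U,H]:\nb Z&\ge\int\sigma(D)[\nb U,H]:\nb U-C(1+Y),\\
\int(V\cdot\nb U-\tfrac12U)\cdot Z&=\frac14\|Z\|^2+\int(Z\cdot\nb\bar U+f_0)\cdot Z\ge\frac18\|Z\|^2-CY,\\
\int H\cdot(Z\cdot\nb D)&\ge\int H\cdot(U\cdot\nb D)-\frac{c_0}2\|H\|^2-\frac18\|\nb W\|^2-CY,
\end{align*}
where we used \eqref{eq:small}. Add these and use \eqref{eq:E1} and \eqref{eq:diss} to get
\[
0\ge\cF(Z)\ge c_0\|(\nb U)^s\|^2+\frac{c_0}2\|H\|^2+\frac18\|Z\|^2+\frac18\|\nb W\|^2+\frac32\int F-C(1+Y).
\]
Since $\|(\nb Z)^s\|^2=\frac12\|\nb Z\|^2$, this gives $Y^2+\int F\le C(1+Y)$. Together with \eqref{eq:W}, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:exist}
Each approximate problem has a solution.
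\end{lemma}

\begin{proof}
For $(Z,D)\in X_k\times C^1(\bar B_k;\R^3)$, define
\[
H=\Gamma(D)^{-1}\big(V\cdot\nb D-\cR(D)\nb U\big),
\]
so that \eqref{eq:D} holds. Let $\Phi\in X_k$ represent $\cF|_{X_k}$ in the $L^2$ inner product. For $\lambda,\kappa\in[0,1]$ set $\mathcal T_{\lambda,\kappa}(Z,D)=(\lambda(Z-\Phi),D')$, where
\begin{equation}\label{eq:map}
\Delta D'=\kappa\big(H-\e^{-2}(1-|D|^2)D\big)\text{ in }B_k,\qquad D'=d_0\text{ on }\pd B_k.
\end{equation}
This is a continuous and compact family, because $W^{2,4}$ embeds compactly in $C^1$. The map $\mathcal T_{0,0}$ is constant. We move $(\lambda,\kappa)$ along segments from $(0,0)$ to $(0,1)$ and then to $(1,1)$. By the Leray-Schauder theorem, it is enough to bound the fixed points on this path.

At a fixed point, \eqref{eq:tangent} shows that $v=|D|^2-1$ satisfies
\[
\Delta v-\kappa\gamma^{-1}V\cdot\nb v-2\kappa\e^{-2}|D|^2v\ge0,\qquad v|_{\pd B_k}=0.
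\]
So $|D|\le1$ by the weak maximum principle. If $\lambda=0$, then $Z=0$. If $\lambda>0$, then $\kappa=1$, so \eqref{eq:approx} holds, and $\lambda\cF(Z)=-(1-\lambda)\|Z\|^2\le0$. Lemma \ref{lem:apriori} then bounds $Z$ in the finite dimensional space $X_k$. In either case $|\Delta D|\le C_k(1+|\nb D|)$. The $W^{2,4}$ estimate and interpolation bound $D$ in $C^1$. Thus $\mathcal T_{1,1}$ has a fixed point, which is the required solution.
\end{proof}

\subsection{Existence for general data}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Part 1: Weak limits.} Let $(Z_k,D_k)$ be given by Lemma \ref{lem:exist}. Extend $Z_k$, $W_k$, $H_k$ and $F_k$ by zero. By Lemma \ref{lem:apriori}, along a subsequence, $Z_k\to Z$ and $W_k\to W$ weakly in $H^1(\R^3)$, strongly in $L^2_\loc$ and almost everywhere, and $H_k\rightharpoonup H$ in $L^2(\R^3)$. Put $U=\bar U+Z$ and $D=d_0+W$. The bound on $F_k$ gives $|D|=1$, so item 1 of Definition \ref{def:weak} holds.

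Each term of \eqref{eq:D} is a product of a strongly and a weakly convergent factor. So \eqref{eq:D} holds in the limit, and $H\cdot D=0$ by \eqref{eq:tangent}. In the same way $\pd_i(D\times\pd_iD)=D\times H$. Testing this with $D\times\phi$ for $\phi\in C_c^\infty$ gives
\[
\Delta D+|\nb D|^2D=H.
\]

Let $w_k=D_k-D$, which is bounded in $H^1(\R^3)$. Along a further subsequence, in the sense of measures,
\[
\tfrac12|\nb w_k|^2+F_k\rightharpoonup\nu,\qquad T(w_k)-F_kI\rightharpoonup M,\qquad(\nb w_k)^TH_k\rightharpoonup m.
\]
The measure $\nu$ is finite and $|M|\le C\nu$. For $\phi\in C_c$ we have $|\int\phi\cdot dm|\le\Lambda(2\int|\phi|^2d\nu)^{1/2}$. Hence $m=b\,\nu$ with $b\in L^2(\nu)$. Since cross terms tend to zero,
\[
e_k\rightharpoonup\mu:=\tfrac12|\nb D|^2\,dy+\nu .
\]
Passing to the limit in $\div T^\e=(\nb D_k)^TH_k$ and in the Galerkin equations, we obtain
\begin{gather}
\div(T(D)+M)=(\nb D)^TH+b\,\nu,\label{eq:stress}\\
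\cF(\phi)+\int b\cdot\phi\,d\nu=0\qquad\text{for all }\phi\in C^\infty_{c,\sigma}(\R^3).\label{eq:defect}
\end{gather}

\medskip\noindent
\textit{Part 2: The concentration set.} The integrals of $e_k$ over unit balls are uniformly bounded. By Lemma \ref{lem:mono} and the finiteness of $\nu$, we have $\nu(B_r(y))\le Cr$ for all balls. Fix $r_0\in(0,1]$ with $2\Lambda\sqrt{r_0}\le\delta/2$ and let
\[
\Sigma=\big\{y:\ \mu(\bar B_{4r}(y))\ge\delta^2r/4\ \text{ for all }r\in(0,r_0]\big\}.
\]
This set is closed. Because $\mu\le(|\nb d_0|^2+|\nb W|^2)\,dy+\nu$, we have
\begin{equation}\label{eq:far}
\mu(\bar B_{4}(y))\to0\qquad\text{as }|y|\to\infty.
\end{equation}
So $\Sigma$ is compact, and the Vitali covering lemma gives $\cH^1(\Sigma)<\infty$.

If $y\notin\Sigma$, then $\int_{B_{4r}(y)}e_k<\delta^2r/4$ for some $r\le r_0$ and all large $k$. Apply Lemma \ref{lem:mono} on $B_{2r}(z)$ for $z\in B_{2r}(y)$. This shows that \eqref{eq:morrey} holds in $B_{2r}(y)$. By Lemmas \ref{lem:compact} and \ref{lem:L6}, $\nu$ vanishes near $y$ and $\nb D\in L^6$ near $y$. By \eqref{eq:far}, we may take $r=r_0$ when $|y|$ is large. Hence there is $R_0\ge1$ with $\Sigma\subset B_{R_0/2}$ and
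\begin{equation}\label{eq:L6}
\sup_{|y|\ge R_0}\|\nb D\|_{L^6(B_1(y))}<\infty.
\end{equation}

Now Lemma \ref{lem:line} applies to \eqref{eq:defect} and gives $b=0$. Therefore $(U,D)$ is the profile of an SS weak solution, and \eqref{eq:stress} is item 3.

\medskip\noindent
\textit{Part 3: Smoothness.} We work locally in $\R^3\setminus\Sigma$. There $M=0$, $D$ is continuous and $U,\nb D\in L^6$. Solve \eqref{eq:D} for $H$ and substitute into the viscous stress. The momentum equation becomes
\[
-\div(\mathbb A\nb U)+\nb P=\div Q-U,
\]
where
\[
\mathbb AG=\sigma(D)\big[G,-\Gamma(D)^{-1}\cR(D)G\big],\qquad
Q=\sigma(D)\big[0,\Gamma(D)^{-1}V\cdot\nb D\big]-T(D)-U\otimes V.
\]
Taking $h=-\Gamma^{-1}\cR G$ in \eqref{eq:diss} gives $\mathbb AG:G\ge c_0|G^s|^2=\frac{c_0}2(|G|^2+G^T:G)$ for trace free $G$. Let $G^\circ$ be the trace free part of a general matrix $G$. Since $\div U=0$, we may replace $\mathbb AG$ by $\mathbb AG^\circ-\frac{c_0}2(G^\circ)^T+C(\tr G)I$ without changing the equation. For large $C$, these coefficients satisfy the hypothesis of Lemma \ref{lem:stokes}.

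Since $Q\in L^3$, we get $\nb U\in L^3$. Then $H\in L^3$ by \eqref{eq:D}, and $\Delta D\in L^3$. So $U$ and $\nb D$ lie in $L^q$ for all $q<\infty$. Repeating the argument, so do $\nb U$ and $\nb^2D$, and $U$ and $\nb D$ are H\"older continuous. Finally, if $U,\nb D\in C^{j,\alpha}$, then $\nb U\in C^{j,\alpha}$ by Lemma \ref{lem:stokes}. It follows that $H\in C^{j,\alpha}$ and $\nb^2D\in C^{j,\alpha}$. This proves item 2 by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:llg}]
Run the same construction with $u_0=0$, $\sigma=2G^s$, $\cR=0$ and $X_k=\{0\}$. Then $U_k=0$ and $\cF(Z_k)=0$, so Lemmas \ref{lem:apriori} and \ref{lem:exist} apply. Parts 1 and 2 above, without the momentum equation, give $D$ and $\Sigma$ with $-\frac12y\cdot\nb D=\Gamma(D)H$ and $\nb D\in L^6_\loc(\R^3\setminus\Sigma)$. This is the required profile equation. Smoothness off $\Sigma$ follows by bootstrapping in $\Delta D=-|\nb D|^2D-\frac12\Gamma(D)^{-1}y\cdot\nb D$.
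\end{proof}

\subsection{Smoothness when $d_0$ lies in a hemisphere}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
After a rotation of the target, the third component satisfies $d_0^3\ge\eta>0$. In \eqref{eq:map}, replace $(1-|D|^2)D$ by $(1-|D|^2)D^+$, where $D^+=(D^1,D^2,\max\{D^3,0\})$. Since $D\cdot D^+\ge0$, fixed points still satisfy $|D|\le1$. Then $-\Delta D^3+\kappa V\cdot\nb D^3\ge0$, so $D^3\ge\eta$ and $D^+=D$. The rest of the proof of Lemma \ref{lem:exist} is unchanged, and we obtain approximate solutions with $D_k^3\ge\eta$.

Fix $z\in\R^3$. Let $g(y)=\zeta(y-z)/|y-z|$, where $\zeta\in C_c^\infty$ is nonnegative and equals $1$ on $B_1$. Then $g\in L^2$, and $|\int g\,\Delta v|\le C\|v\|_{L^\infty}$ for $v\in W^{2,4}_\loc$. With $q_k=\e_k^{-2}(1-|D_k|^2)\ge0$, equation \eqref{eq:GL} gives
\[
\eta q_k\le H_k^3-\Delta D_k^3,\qquad|\nb D_k|^2\le\tfrac12\Delta|D_k|^2+q_k+|H_k|,\qquad F_k\le q_k/4.
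\]
Multiplying by $g$ and integrating, we find $\int g\,e_k\le C$ for large $k$. Hence $\int_{B_1(z)}|y-z|^{-1}d\mu<\infty$. This implies $\mu(\bar B_r(z))=o(r)$, so $z\notin\Sigma$.
\end{proof}

\subsection{Decay rates for the simplified system}

We estimate Duhamel's formula pointwise, as in \cite{Ts}. As in \cite{BP}, the part of the integral which contains the singular set is controlled by the energy alone, using the quartic decay of the kernel.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Let $v=|U|+|\nb D|$ and $v_s(x)=s^{-1/2}v(x/\sqrt s)$. Then $v\le C|y|^{-1}+\psi$, where $\psi=|U-u_0|+|\nb W|\in L^2$. Hence, for $0<s\le1$ and $R\ge12$,
\begin{equation}\label{eq:vs}
\int_{B_R}v_s^2\le CR,\qquad\|v_s\mathbf 1_{B_{R/2}^c}\|_{L^2_\uloc}\le\omega(R):=CR^{-1}+\|\psi\|_{L^2(B_{R/2}^c)}.
\end{equation}

By item 3 of Theorem \ref{thm:main}, $u$ solves the Stokes system with force $-\div(u\otimes u+T(d)+M_t)$. Here $M_t$ is the rescaling of $M$, which has support in $\sqrt t\,\Sigma$ and mass $C\sqrt t$. For $t\le1$ this tensor is bounded in the sum of $L^2$ and the space of finite measures, and so is $(\pd_t-\Delta)d=|\nb d|^2d-u\cdot\nb d$. Also $u-e^{t\Delta}u_0$ and $d-e^{t\Delta}d_0$ tend to zero in $L^2$ as $t\to0$. Taking Fourier transforms shows that both are given by Duhamel's formula.

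For $t\le1$, the kernels of $e^{t\Delta}$, $\nb e^{t\Delta}$ and $e^{t\Delta}\mathbb P\div$, with $\mathbb P$ the Leray projection, are bounded by $C(|x|+\sqrt t)^{-4}$. Therefore, for $|y|\ge R_0$,
\begin{equation}\label{eq:duhamel}
|U-e^\Delta u_0|+|\nb(D-e^\Delta d_0)|+|D-e^\Delta d_0|\lesssim|y|^{-4}+\int_0^1\!\!\int\frac{v_s(z)^2}{(|y-z|+\sqrt{1-s})^4}\,dz\,ds .
\end{equation}
In addition $|e^\Delta u_0|+|\nb e^\Delta d_0|\lesssim|y|^{-1}$.

Let $a_p(R)=\sup_{|y|\ge R}\|v\|_{L^p(B_1(y))}$. We claim that, for large $R$,
\begin{equation}\label{eq:iter}
a_q(R)\lesssim R^{-1}+\big(\omega(R)+a_p(R/4)\big)a_p(R/4)
\quad\text{if }2\le p\le q\le\infty\text{ and }\tfrac2p-\tfrac1q<\tfrac13.
\end{equation}
Let $y\in B_1(y_0)$ with $|y_0|\ge R$. By \eqref{eq:vs}, the region $|z|\le|y_0|/2$ contributes $O(|y_0|^{-3})$ to \eqref{eq:duhamel}. In the remaining region, a covering argument bounds the $L^p_\uloc$ norm of $v_s$ by $Cs^{-1/2}a_p(R/4)$. For $s\le\frac12$, the kernel maps $L^1_\uloc$ to $L^\infty$, and $v_s^2$ has $L^1_\uloc$ norm at most $C\omega(R)s^{-1/2}a_p(R/4)$ in that region. For $s\ge\frac12$, Young's inequality shows that the kernel maps $L^{p/2}_\uloc$ to $L^q_\uloc$ with norm at most $C(1-s)^{-\frac12-\frac32(\frac2p-\frac1q)}$. Both bounds are integrable in $s$, which proves \eqref{eq:iter}.

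We know that $a_2(R)\to0$, and $a_6(R_0)<\infty$ by \eqref{eq:L6} and $U\in L^6$. By interpolation, $a_5(R)\to0$. Applying \eqref{eq:iter} with $(p,q)=(5,12)$ and then $(12,\infty)$ gives $a_\infty(R)\to0$. With $p=q=\infty$ we then have, for large $R$,
\[
a_\infty(R)\le CR^{-1}+\tfrac18a_\infty(R/4).
\]
Iterating, $a_\infty(R)\lesssim R^{-1}$.

Thus, when $|y|$ is large, $v_s(z)\lesssim|y|^{-1}$ for all $|z|\ge|y|/2$ and $s\le1$. Splitting the integral as before, the right side of \eqref{eq:duhamel} is $O(|y|^{-2})$. The profile is smooth for $|y|\ge R_0$, so both bounds hold on all of this set. Rescaling completes the proof.
\end{proof}

\section{Optimality}\label{sec:opt}

We first check that singularities cannot be avoided in Theorem \ref{thm:main}. By \eqref{eq:L6}, $W=D-d_0$ is uniformly continuous near infinity. Since $W\in L^2$, it tends to zero there. Hence $D$ has the same degree as $d_0$ on large spheres. If this degree is not zero, then $D$ cannot be continuous on $\R^3$, and $\Sigma\neq\emptyset$. In particular, Theorem \ref{thm:smooth} requires some hypothesis on $d_0$. We do not know whether $\Sigma$ can always be taken to be finite.

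We next show that item 3 of Theorem \ref{thm:main} does not follow from Definition \ref{def:weak}. Let $\varphi:\Sp\to\Sp$ be the map $z\mapsto2z$ in a stereographic coordinate, and let $u_0=0$ and $d_0(x)=\varphi(x/|x|)$. Since $\varphi$ is conformal, $d_0$ is weakly harmonic. So the static pair $(0,d_0)$ satisfies Definition \ref{def:weak} with $H=0$. The flux of $T(d_0)$ through any sphere centered at the origin is
\[
-\frac12\int_{\Sp}|\nb\varphi|^2\,\omega\,d\omega.
\]
This is not zero, because $|\nb\varphi|^2$ is a strictly monotone function of the latitude. On the other hand, if $\div(T(d_0)+M)=0$ with $M$ compactly supported, then the flux through large spheres vanishes. The static pair therefore violates item 3, and Theorem \ref{thm:main} gives a different solution for these data, one which conserves momentum.

\end{document}
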